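\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\newcommand{\dft}[1]{\textbf{\textit{#1}}}
\newcommand{\e}{\varepsilon}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\E}{\mathbf{E}}

\title{A Converse to the Communication Method\\ for Approximately Counting Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
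\maketitle

\begin{abstract}
Eden and Rosenbaum~\cite{ER} showed that embedding a communication problem into graphs yields a query lower bound, and used this to prove tight bounds for counting cliques. We prove a converse for subgraph counting. In a graph with $m$ edges and at least $t$ copies of a fixed graph $H$, the copies can be approximately counted with $O(m^{\rho(H)}/t)$ degree, neighbor, pair and random edge queries, where $\rho(H)$ is the fractional edge cover number. We show that for every connected $H$, either an embedding of disjointness proves this bound optimal on a polynomial range of $t$, or it can be beaten by a polynomial factor whenever $t=m^{\rho(H)-\lambda}$ with $\lambda\in(0,1]$ fixed.

The two cases are separated by an explicit parameter $\kappa(H)\in[0,1]$. For a class that includes all Hamiltonian graphs, all connected regular graphs of degree at least two, and all trees other than stars, we determine exactly where the exponent is optimal: this happens if and only if $\lambda\le\kappa(H)$. Optimality was previously known in this model for cliques, odd cycles, and some specially constructed graphs.
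\end{abstract}

\section{Introduction}

Estimating the number of copies of a small graph $H$ in a large graph $G$ is a basic problem in sublinear algorithms. The algorithm accesses $G$ through queries, and its cost is measured in terms of the number $m$ of edges and the number $t$ of copies.

The standard tool for lower bounds is the main theorem of Eden and Rosenbaum~\cite{ER}, which extends the method of Blais, Brody and Matulef~\cite{BBM}. Suppose that the inputs of a two-party problem $f$ are mapped to graphs so that an estimate of the parameter reveals $f$, and each query can be answered with $b$ bits of communication. Then estimation requires $\Omega(R(f)/b)$ queries, where $R(f)$ is the randomized communication complexity. Taking $f$ to be a variant of disjointness, they obtained the tight bound $\Omega(\min\{m,m^{r/2}/t\})$ for $r$-cliques. The theorem works in one direction only. It does not say for which $H$ a good embedding exists, or whether the lack of one means that there is a faster algorithm.

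On the algorithmic side, Assadi, Kapralov and Khanna~\cite{AKK} showed that $\widetilde O(\min\{m,m^{\rho}/t\})$ queries suffice for every $H$ when random edges can be sampled. Here $\rho=\rho(H)$ is the fractional edge cover number. This bound is optimal for cliques and odd cycles, and it is not optimal for stars. In this work we decide, for every connected $H$, which of these behaviors occurs.

\subsection{Our Results}

Let $Q_H(m,t)$ be the query complexity of $(1\pm\e)$-approximating the number of copies of $H$ in graphs with $m$ edges and at least $t$ copies, for a fixed $\e\in(0,1)$. In Section~\ref{sec:kappa} we define a rational number $\kappa(H)\in[0,1]$ that can be computed from $H$. Call an edge of $H$ \dft{forced} if it has weight $1$ in every optimal fractional edge cover. Hamiltonian graphs, and regular graphs of degree at least two, have no forced edges.

\begin{thm}\label{thm:main}
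Let $H$ be a connected graph that is not a star, and let $m$ be sufficiently large.
\begin{enumerate}
\item[(a)] If $\kappa(H)>0$, there is $c>0$ such that for all $1\le t\le cm^\rho$,
\[
Q_H(m,t)=\Omega\bigl(\min\{m^{\kappa(H)},\,m^\rho/t\}\bigr).
\]
The bound follows from an embedding of disjointness.
\item[(b)] Suppose that $\kappa(H)=0$ or that $H$ has no forced edge. Then for every $\lambda\in(\kappa(H),1]$ there is $\delta>0$ such that
\[
Q_H(m,m^{\rho-\lambda})=O(m^{\lambda-\delta}).
\]
\end{enumerate}
\end{thm}

Part (a) extends the clique lower bound of~\cite{ER} to arbitrary $H$, and matches the known upper bound up to a constant factor when $t\ge m^{\rho-\kappa(H)}$. Part (b) is the converse: beyond the range of these embeddings, we obtain an algorithm that improves polynomially on~\cite{AKK}. Together they give a dichotomy with no condition on forced edges.

\begin{cor}\label{cor:dichotomy}
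Let $H$ be a connected graph that is not a star.\footnote{Stars with $s\ge2$ leaves also fall under the second case, by the $\widetilde O(m/t^{1/s})$ bound of~\cite{ABGPRY}.} If $\kappa(H)>0$, then $Q_H(m,t)=\Theta(m^\rho/t)$ for all $m^{\rho-\kappa(H)}\le t\le cm^\rho$. If $\kappa(H)=0$, then $Q_H(m,m^{\rho-\lambda})\le m^{\lambda-\Omega(1)}$ for every fixed $\lambda\in(0,1]$.
\end{cor}

When $\kappa(H)=1$, the complexity is $\widetilde\Theta(\min\{m,m^\rho/t\})$ for all $t\le cm^\rho$. In Section~\ref{sec:particular} we compute $\kappa$ for several families.
\begin{enumerate}
\item If $\rho=|V(H)|/2$ and $H$ has no homomorphism to $H-e$ for some edge $e$, then $\kappa=1$. This contains the known results for cliques and odd cycles.
\item For regular non-bipartite graphs, and for Hamiltonian graphs of odd order, $\kappa$ is $0$, $1/2$ or $1$, according to a simple test. The wheel with four spokes has $\kappa=1/2$.
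\item All cycles other than $C_4$, and all hypercubes of dimension at least three, have $\kappa=1$. The graphs $K_{a,b}$ with $a,b\ge2$ have $\kappa=0$.
\item A tree other than a star has $\kappa=0$ if each of its internal vertices is adjacent to at least two leaves, and $\kappa=1$ otherwise.
\end{enumerate}
Our upper bound concerns queries rather than running time, and we do not compute $\delta$. If $H$ has a forced edge and $0<\kappa(H)<1$, the range $\lambda>\kappa(H)$ remains open.

\subsection{Related Work}

Tight bounds for triangles and cliques were first proved in~\cite{ELRS,ERS}. Assadi and Nguyen~\cite{AN} determined the dependence on the accuracy and the error probability for triangles. Random edge queries were used in~\cite{ABGPRY} to count stars. Besides their general algorithm, Assadi et al.~\cite{AKK} proved a matching lower bound for odd cycles, and one for every $H$ in an \emph{edge-colored} version of the problem. Theorem~\ref{thm:main}(b) shows that the colored lower bound often fails without colors. Fichtenberger, Gao and Peng~\cite{FGP} gave an exactly uniform sampler of the same complexity.

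The closest work to our lower bound is that of Biswas, Eden and Rubinfeld~\cite{BER}. They refine the upper bound in terms of the numbers of odd cycles and stars in $G$. For every decomposition into odd cycles and stars that contains a cycle, they construct \emph{some} $H$ with that decomposition for which their bound is tight. Eden, Levi, Ron and Rubinfeld~\cite{ELRR} count Hamiltonian $k$-vertex graphs without random edges, using $\widetilde O(n/t^{1/k}+m^{k/2}/t)$ queries. They note that this is optimal for cliques and odd cycles. Luo et al.~\cite{Luo} count four-cycles in bipartite graphs with $\widetilde O(w\sqrt m/t+m/t^{1/4})$ queries, where $w$ is the number of two-edge paths. Since $w$ can be of order $m^2$, this does not improve the worst-case bound.

For multi-pass streaming, Bera and Chakrabarti~\cite{BC} proved lower bounds for cliques and cycles, including one of the form $m^{k/2}/t$ for even cycles. Kallaugher et al.~\cite{KMPV} showed that cycles of length at least five are hard, whereas $C_4$ admits sublinear space; see~\cite{LNP} for a nearly optimal algorithm. Our lower bound for long even cycles is a query counterpart of these results.

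We use several known ideas. Blowing up a fractional independent set goes back to~\cite{Alon,FK}, and the function $\Phi$ below is a simple degree-based size bound of the kind studied in~\cite{ANS}. Degree-preserving edge switches appear in~\cite{ELRS,ER}. Lemma~\ref{lem:super} uses the convexity argument of Erd\H{o}s~\cite{Erdos}. Separating heavy from light objects by sampling is a technique of~\cite{ELRS}.

\section{Preliminaries}

\subsection{Graph Query Models}

Throughout, $H$ is a fixed connected graph on $k$ vertices that is not a star, so $k\ge3$. A \dft{copy} of $H$ in $G$ is an injective homomorphism $H\to G$, and $h(G)$ is the number of copies. This is $|\Aut(H)|$ times the number of subgraphs isomorphic to $H$. Implicit constants may depend on $H$, $\e$ and $\lambda$.

An algorithm knows the vertex set of $G$ and the number $m$ of edges. It may ask for the degree of a vertex, for the $i$th neighbor of a vertex, whether a pair is an edge, or for a uniformly random edge. We let $Q_H(m,t)$ be the least number of queries with which a randomized algorithm outputs a $(1\pm\e)$-approximation of $h(G)$, with probability at least $2/3$, for every $G$ with $m$ edges and $h(G)\ge t$. This quantity is nonincreasing in $t$.

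A \dft{fractional edge cover} is a nonnegative weighting of $E(H)$ in which the edges at each vertex have total weight at least $1$. The minimum total weight is $\rho$. By duality, $\rho$ is also the maximum of $\sum_v x_v$ over \dft{fractional independent sets}, that is, over $x\ge0$ with $x_u+x_v\le1$ on every edge.

\begin{thm}[\cite{FGP}]\label{thm:fgp}
There is a procedure that makes $O(1)$ queries and succeeds with probability $h(G)/\bigl(|\Aut(H)|(2m)^\rho\bigr)$.
\end{thm}

In particular, $h(G)=O(m^\rho)$ and $Q_H(m,t)=O(m^\rho/t)$. Sampling all edges gives $Q_H(m,t)=O(m\log m)$.

\subsection{Communication Complexity Background}

In the \dft{unique disjointness} problem, Alice and Bob hold sets $X,Y\subseteq[N]$ with $|X\cap Y|\le1$, and must decide whether $X\cap Y=\varnothing$. Its randomized communication complexity, with shared randomness, is $\Omega(N)$~\cite{KS,Razborov}.

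\begin{thm}[{\cite[Theorem 3.3]{ER}}]\label{thm:er}
Let $f$ be a partial two-party Boolean function. Let $\calE$ map its inputs to graphs on a fixed vertex set so that $g(\calE(X,Y))=f(X,Y)$. If every query to $\calE(X,Y)$ can be answered with $b$ bits of communication, then computing $g$ requires $\Omega(R(f)/b)$ queries in expectation.
\end{thm}

\subsection{Profiles and the Threshold}\label{sec:kappa}

A \dft{profile} is a vector $x\in[0,1]^{V(H)}$, and $x_v$ is the \dft{weight} of $v$. It describes copies in which $v$ is mapped to a vertex of degree about $m^{1-x_v}$. There are $O(m^{x_v})$ such vertices. Put $\sigma(uv)=x_u+x_v-1$, and call an edge $uv$ \dft{sparse} if $\sigma(uv)>0$. Define
\[
\Phi(x)=\sum_{v}x_v-\max_{F}\sum_{e\in F}\sigma(e),
\]
where $F$ ranges over all forests in $H$, including the empty one. If we view $F$ as spanning and root each of its trees, then
\begin{equation}\label{eq:forest}
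\sum_v x_v-\sum_{e\in F}\sigma(e)=\sum_{v\text{ a root}}x_v+\sum_{v\text{ not a root}}\bigl(1-x_{\mathrm{parent}(v)}\bigr).
\end{equation}
So $m^{\Phi(x)}$ is the bound on the number of copies obtained by choosing the roots and then following neighbors. We call $x$ \dft{extremal} if $\Phi(x)=\rho$. Every optimal fractional independent set is extremal.

\begin{lem}\label{lem:profile}
Every profile satisfies $\Phi(x)\le\rho$. If $x$ is extremal, its sparse edges are forced and form a matching, and $\rho=\sum_vx_v-\sum_{e\text{ sparse}}\sigma(e)$.
\end{lem}
\begin{proof}
Let $f$ be any vertex of the polytope of optimal fractional edge covers. It is standard that the support of $f$ consists of vertex-disjoint odd cycles, with weight $1/2$ on each edge, and stars, with weight $1$ on each edge~\cite[Chapter 30]{Schrijver}. Let $\sigma^+=\max\{\sigma,0\}$ and $\gamma=\max_F\sigma(F)=\max_F\sigma^+(F)$. Form a forest $F_0$ from the support by deleting from each cycle an edge of least $\sigma^+$. It retains at least $2/3$ of the $\sigma^+$-weight of each cycle. Hence
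\[
\sum_vx_v\le\sum_ef(e)(1+\sigma(e))\le\rho+\sum_ef(e)\sigma^+(e)\le\rho+\sigma^+(F_0)\le\rho+\gamma,
\]
which gives $\Phi(x)\le\rho$.

Suppose that equality holds throughout. By the first equality, the center of each star with at least two edges has weight $0$, so these stars have no sparse edge. By the third, the cycles have no sparse edge. So the sparse edges in the support are single-edge components, and they form a matching $S$ with $\sigma(S)=\gamma$. A sparse edge $e\notin S$ would give a forest $S\cup\{e\}$ of larger weight. Thus $S$ is the set of all sparse edges, and $f=1$ on $S$. Since $f$ was an arbitrary vertex, these edges are forced.
\end{proof}

We next list the parts of $H$ that a lower bound construction may try to hide.

\begin{dfn}
Let $x$ be extremal. A \dft{site} $J$ of $x$, with \dft{capacity} $\capa(x,J)$, is one of the following:
\begin{enumerate}
\item a vertex $v$, with capacity $x_v$;
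\item an edge $uv$, with capacity $\min\{1,x_u+x_v\}$;
\item the pair of endpoints of a sparse edge $uv$, with capacity $\sigma(uv)$.
\end{enumerate}
To form the \dft{template} $T_J$, delete from $H$ the vertex, the edge, or both vertices of the pair, respectively. Then attach a new \dft{pendant} vertex $w^*$ to each remaining vertex $w$ that lost an edge, and set $x_{w^*}=1$.
\end{dfn}

\begin{dfn}\label{dfn:kappa}
A \dft{fold} is a homomorphism $\varphi:H\to T_J$ in which every vertex of weight $0$ has at most one preimage, and only leaves of $H$ are mapped to pendant vertices. Let $\loss(x,J)$ be the minimum of $\rho-\Phi(x\circ\varphi)$ over all folds, or $\infty$ if there is no fold. Define
\[
\kappa(H)=\max_{x\text{ extremal}}\ \max_{J}\ \min\{\capa(x,J),\ \loss(x,J)\}.
\]
\end{dfn}

By Lemma~\ref{lem:profile}, $0\le\kappa(H)\le1$. To see that a positive supremum is attained, take a maximizing sequence $x^{(n)}\to x$ with a common $J$. Then $x$ is extremal, $J$ is a site of $x$, and the capacities converge. For large $n$, every zero coordinate of $x^{(n)}$ is a zero coordinate of $x$, so every fold for $x$ is a fold for $x^{(n)}$. Hence $\loss(x,J)\ge\limsup_n\loss(x^{(n)},J)$. Finally, the definition is a finite Boolean combination of linear inequalities with rational coefficients, so $\kappa(H)$ is rational and computable.

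\section{General Lower Bounds}

We first give a form of Theorem~\ref{thm:er} that applies to any graph and needs no further analysis of queries. Let $B$ be a graph and let $E_1,\dots,E_N$ be disjoint sets of its edges. For $I\subseteq[N]$, define $B_I$ as follows. For each $i$ and each $e=yz\in E_i$, add two new vertices $y_e,z_e$. If $i\in I$, keep $yz$ and add the edge $y_ez_e$. Otherwise, replace $yz$ by the edges $yy_e$ and $zz_e$.

\begin{lem}\label{lem:switch}
Any algorithm that distinguishes $B_\varnothing$ from each of $B_{\{1\}},\dots,B_{\{N\}}$ requires $\Omega(N)$ queries in expectation.
\end{lem}
\begin{proof}
We embed unique disjointness by $\calE(X,Y)=B_{X\cap Y}$. When $yz$ is replaced, $y_e$ takes the position of $z$ in the neighbor list of $y$, and $z_e$ takes the position of $y$ in that of $z$.
\begin{description}
\item[degree query] Degrees do not depend on $I$, so no communication is needed.
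\item[neighbor or pair query] The answer is either fixed or determined by whether $i\in X\cap Y$, for one index $i$ that both parties know. Two bits suffice.
\item[random edge query] The parties use shared randomness to choose a uniform position among all neighbor lists, and simulate the corresponding neighbor query.
\end{description}
The claim follows from Theorem~\ref{thm:er}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Write $\kappa=\kappa(H)$, and fix $x$ and $J$ with $\capa(x,J)\ge\kappa$ and $\loss(x,J)\ge\kappa$. By monotonicity we may assume that $t\ge m^{\rho-\kappa}$.

\paragraph{The blow-up.} For $M\ge1$, define a graph $B(M)$ with a part $V_v$ of size $2^{\lfloor x_v\log_2M\rfloor}$ for each $v\in V(H)$. For a non-sparse edge $uv$, join $V_u$ completely to $V_v$. For a sparse edge $uv$, divide each of $V_u$ and $V_v$ into $2^{\lfloor\sigma(uv)\log_2M\rfloor}$ equal cells, and join corresponding cells completely. This is possible because $\sigma(uv)\le\min\{x_u,x_v\}$.

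Vertices in $V_v$ have degree $O(M^{1-x_v})$, so $B(M)$ has $O(M)$ edges. Call a copy \emph{canonical} if it maps each $v$ into $V_v$. The sparse edges form a matching. So a canonical copy is specified by choosing, independently, an edge between the two parts of each sparse edge and a vertex in each other part. By Lemma~\ref{lem:profile} there are at least $2^{-k}M^\rho$ canonical copies.

Take $B=B(M)$ with $M=c_0m$, where the constant $c_0$ is small enough that $B$ has at most $m/4$ edges. Let $N\le M^{\capa(x,J)}/4$ be a power of two, and define $E_1,\dots,E_N$ according to the type of $J$.
\begin{enumerate}
\item For a vertex $v$, split $V_v$ into $N$ equal groups, and let $E_i$ be the set of edges meeting group $i$.
\item For an edge $uv$, split the edges between $V_u$ and $V_v$ into $N$ equal sets $E_i$.
\item For a pair $\{u,v\}$, split the pairs of corresponding cells into $N$ equal groups, and let $E_i$ be the set of edges meeting group $i$.
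\end{enumerate}
In each case the number of objects being split is a power of two that is at least $N$, and the objects lie in equally many canonical copies. A $1/N$ fraction of the canonical copies therefore uses no $E_j$ with $j\ne i$, so
\begin{equation}\label{eq:on}
h(B_{\{i\}})\ge2^{-k}M^\rho/N\qquad\text{for every }i.
\end{equation}

\paragraph{Copies in $B_\varnothing$.} A vertex in the part of a vertex deleted from $H$ is the center of a star component of $B_\varnothing$, and such a component contains no copy of $H$. The rest of $B_\varnothing$ maps homomorphically to $T_J$, by sending $V_w$ to $w$ and the new neighbors of $V_w$ to $w^*$. Parts of weight $0$ are single vertices, and new vertices have degree $1$. Hence every copy of $H$ induces a fold $\varphi$.

For each vertex $w$ of $T_J$, pendant or not, there are $O(M^{x_w})$ vertices mapped to $w$, each of degree $O(M^{1-x_w})$. By~\eqref{eq:forest}, the number of copies that induce $\varphi$ is $O(M^{\Phi(x\circ\varphi)})$. Summing over the folds gives
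\begin{equation}\label{eq:off}
h(B_\varnothing)=O(m^{\rho-\kappa})=O(t).
\end{equation}

\paragraph{Choice of parameters.} Add a disjoint copy of $B(M')$, with $M'=(2^kt)^{1/\rho}$. It contains at least $t$ and at most $O(t)$ copies of $H$, and it has at most $m/2$ edges if $c$ is small. Then add isolated edges so that every $B_I$ has exactly $m$ edges. All the graphs now satisfy the promise $h\ge t$, and~\eqref{eq:off} still holds.

Let $N$ be the largest power of two not exceeding $c_1m^\rho/t$, for a small constant $c_1$. Then $N\le c_1m^\kappa\le M^{\capa(x,J)}/4$, as required. By~\eqref{eq:on} and~\eqref{eq:off}, we also have $(1-\e)h(B_{\{i\}})>(1+\e)h(B_\varnothing)$. Lemma~\ref{lem:switch} gives $Q_H(m,t)=\Omega(N)=\Omega(m^\rho/t)$.
\end{proof}

\section{General Upper Bounds}

In this section we assume that $\kappa(H)=0$ or that $H$ has no forced edge. Fix $\lambda\in(\kappa(H),1]$ and put $t=m^{\rho-\lambda}$. The \dft{profile of a copy} $\psi$ is the vector with entries $1-\log_m\deg\psi(v)$. We count copies with similar profiles together.

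\begin{prop}\label{prop:local}
For every profile $x$ there is $\eta\in(0,\lambda)$ with the following property. Let $R$ be a set of profiles within $\ell_\infty$-distance $\eta$ of $x$, and suppose that $h(G)\le m^\eta t$. Then the number of copies with profile in $R$ can be estimated to within $o(t)$, with probability $1-o(1)$, using $O(m^{\lambda-\eta})$ queries in expectation.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b), assuming Proposition~\ref{prop:local}]
By compactness, finitely many of the neighborhoods in the proposition cover $[0,1]^{V(H)}$. Let $\eta_0$ be their least radius, and partition the cube into sets $R$, each contained in one of them.

Run the procedure of Theorem~\ref{thm:fgp} $\lceil m^{\lambda-\eta_0/2}\rceil$ times. The number of successes is binomial with mean $\Theta(m^{-\eta_0/2}h(G)/t)$. If it is at least $m^{\eta_0/4}$, rescale it and output the result. By Chebyshev's inequality, the probability of outputting a wrong estimate here is $o(1)$. Moreover, if $h(G)>m^{\eta_0}t$, we stop here with probability $1-o(1)$.

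If we did not stop, apply the proposition to each $R$ and output the sum, aborting after $m^{\lambda-\eta_0/2}$ further queries. When $h(G)\le m^{\eta_0}t$, we abort with probability $o(1)$ by Markov's inequality, and the error is $o(t)=o(h(G))$ with probability $1-o(1)$. So we may take $\delta=\eta_0/2$.
\end{proof}

The rest of this section proves Proposition~\ref{prop:local}. Fix $x$. The constant $\eta$ is chosen last, and $m$ is large in terms of all constants.

\subsection{Sampling Copies}

Let $U_v$ be the set of vertices of $G$ whose degree lies in $[m^{1-x_v-\eta},m^{1-x_v+\eta}]$. Every copy with profile in $R$ maps $v$ into $U_v$. To \dft{sample $v$}, take a random endpoint $y$ of a random edge. If $y\in U_v$, return it with probability $m^{1-x_v-\eta}/\deg y$. In all other cases return $\bot$. Each $y\in U_v$ is returned with probability
\[
p_v=\tfrac12m^{-x_v-\eta},
\]
and in particular $|U_v|\le1/p_v$.

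Suppose first that $x$ is not extremal, and root a spanning forest attaining $\Phi(x)$. Sample each root. For a vertex with parent $u$, query the $i$th neighbor of the image of $u$, for a uniform $i\le m^{1-x_u+\eta}$. Then check whether the result is a copy with profile in $R$. By~\eqref{eq:forest}, each such copy is produced with the same known probability, which is at least $2^{-k}m^{-\Phi(x)-k\eta}$. Averaging $\lceil m^{\lambda-\eta}\rceil$ trials gives an unbiased estimate with variance
\[
O\bigl(h(G)\,m^{\Phi(x)+k\eta-\lambda+\eta}\bigr)=O\bigl(t^2m^{\Phi(x)-\rho+(k+2)\eta}\bigr).
\]
This is $o(t^2)$ for small $\eta$, which proves the proposition in this case.

From now on $x$ is extremal. Partition $V(H)$ into \dft{atoms}, numbered $1,\dots,r$. The endpoints of each sparse edge form a \emph{pair atom}, and each other vertex is a \emph{vertex atom}. Every atom is a site, and $r\ge2$ because $k\ge3$. To sample a pair atom $\{u,v\}$, draw a uniformly random oriented edge, and return it if it lies in $U_u\times U_v$. Otherwise return $\bot$.

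Let $\omega=(\omega_1,\dots,\omega_r)$ consist of independent samples of the atoms. Let $A$ be the set of tuples that are copies with profile in $R$. By Lemma~\ref{lem:profile}, all tuples without $\bot$ have the same known probability $p$, and $2^{-k}m^{-\rho-k\eta}\le p\le m^{-\rho}$. We must estimate $|A|=\Pr[A]/p$, where
\begin{equation}\label{eq:mu}
\Pr[A]\le m^{\eta-\lambda}.
\end{equation}

\subsection{Partial Copies Are Rare}

Call a site $J$ \dft{usable} if one of the following holds:
\begin{enumerate}
\item[(i)] $\kappa(H)=0$, and $J$ is an atom of positive capacity;
\item[(ii)] $H$ has no forced edge, and $\capa(x,J)\ge\lambda$.
\end{enumerate}
In case (ii) there are no sparse edges, so in both cases the non-pendant vertices of $T_J$ form a union of atoms. Let $\calF_J$ be the event that the samples of these atoms are not $\bot$, consist of distinct vertices, and realize all edges of $T_J$ between non-pendant vertices.

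\begin{lem}\label{lem:super}
For all sufficiently small $\beta>0$, all $\eta\le\beta$ and every usable site $J$, we have $\Pr[\calF_J]\le m^{-\beta}$.
\end{lem}
\begin{proof}
Since $\capa(x,J)>\kappa(H)$, Definition~\ref{dfn:kappa} provides a fold $\varphi$ with $\Phi(x\circ\varphi)\ge\rho-\kappa(H)$. It has two properties.

First, the edges that $\varphi$ maps onto sparse edges of $H$ form a matching $S$. In case (i) this holds by Lemma~\ref{lem:profile}, because $x\circ\varphi$ is extremal. In case (ii), $S$ is empty.

Second, if $w^*$ is in the image of $\varphi$, then $x_w<1$. In case (i), $w$ is joined by a non-sparse edge to a deleted vertex of positive weight. In case (ii), $H$ has no leaves, because an edge at a leaf is forced. So no pendant vertex is used.

Suppose that $\Pr[\calF_J]>m^{-\beta}$. We will find too many copies of $H$. Fix the samples of the vertex atoms of weight $0$ so that the conditional probability of $\calF_J$ still exceeds $m^{-\beta}$. For each other atom of $T_J$, draw $k$ independent samples, which we call its \emph{slots}. Apply Jensen's inequality once for each of these atoms. It shows that, with probability at least $m^{-k^k\beta}$, \emph{every} choice of one slot per atom satisfies $\calF_J$.

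Let $\xi$ be the least positive coordinate of $x$. Both endpoints of a sparse edge have positive weight, so a slot contains any given vertex with probability at most $m^{\eta-\xi}$. Hence two slots of the same atom share a vertex with probability $O(m^{\eta-\xi})$. If $\beta$ is small, then with probability at least $\frac12m^{-k^k\beta}$ all choices satisfy $\calF_J$ and all slots are vertex-disjoint. Call this outcome \emph{good}.

Let $H'$ be $H$ without the leaves that $\varphi$ maps to pendant vertices. Assign to each $a\in V(H')$ a slot of the atom containing $\varphi(a)$, so that two vertices share a slot exactly when they form an edge of $S$. If $\varphi(a)$ has weight $0$, use the fixed sample; no other vertex uses it, because $\varphi$ is a fold. Let $\psi(a)$ be the vertex of the slot that corresponds to $\varphi(a)$. In a good outcome, $\psi$ is a copy of $H'$ with $\psi(a)\in U_{\varphi(a)}$ for all $a$.

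A slot used by $a$ alone gives $\psi(a)$ a prescribed value with probability at most $m^{\eta-x_{\varphi(a)}}$. A shared slot takes a prescribed value with probability at most $1/m$. The slots are independent, so $\psi$ equals any given map with probability at most $m^{|V(H')|\eta-\Psi}$, where
\[
\Psi=\sum_{a\in V(H')}x_{\varphi(a)}-\sum_{ab\in S}\bigl(x_{\varphi(a)}+x_{\varphi(b)}-1\bigr).
\]
Good outcomes thus produce at least $\frac12m^{\Psi-|V(H')|\eta-k^k\beta}$ different copies of $H'$.

Now restore the leaves. If $\varphi(a)=w^*$, the neighbor of $a$ has been mapped into $U_w$. As $x_w<1$, there are at least $\frac12m^{1-x_w-\eta}$ choices for the image of $a$ that avoid all vertices used so far. The edges of $S$ and the edges at these leaves form a forest, so the definition of $\Phi$ gives
\[
\Psi+\sum_{a:\ \varphi(a)=w^*}(1-x_w)\ \ge\ \Phi(x\circ\varphi)\ \ge\ \rho-\kappa(H).
\]
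Therefore $h(G)=\Omega(m^{\rho-\kappa(H)-k^k\beta-k\eta})$. This contradicts $h(G)\le m^{\rho-\lambda+\eta}$ once $(k^k+k+1)\beta<\lambda-\kappa(H)$.
\end{proof}

For atoms $i\ne j$, let $\calF_{ij}$ be the event that $\omega$ contains no $\bot$, consists of distinct vertices, and realizes all edges of $H$ except possibly those between $i$ and $j$. Note that $A\subseteq\calF_{ij}$.

\begin{lem}\label{lem:structure}
There is $\beta>0$ such that the following hold for all $\eta\le\beta$.
\begin{enumerate}
\item[(a)] For every atom $j$ and every possible value $y$ of $\omega_j$, we have $\Pr[A\mid\omega_j=y]\le m^{-\beta}$.
\item[(b)] If atoms $i$ and $j$ are joined by an edge of $H$, then either $\Pr[\calF_{ij}]\le m^{-\beta}$, or both are vertex atoms and $|U_i||U_j|\le m^{\lambda-\beta}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) If $j$ is a vertex atom with $x_j<\lambda$, then by~\eqref{eq:mu} the probability is at most $\Pr[A]/p_j\le2m^{x_j-\lambda+2\eta}$. This suffices for small $\beta$. Every other atom is usable, since pair atoms occur only when $H$ has a forced edge, and then $\kappa(H)=0$. For a usable atom, $A\subseteq\calF_j$, and $\calF_j$ does not depend on $\omega_j$. Apply Lemma~\ref{lem:super}.

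(b) If both are vertex atoms and $x_i+x_j<\lambda$, use $|U_i||U_j|\le4m^{x_i+x_j+2\eta}$. Otherwise there are two cases. If $H$ has no forced edge, the edge $J=ij$ is usable and $\calF_{ij}=\calF_J$. If $\kappa(H)=0$, one of the two atoms, say $j$, has positive capacity. It is usable, and $\calF_{ij}\subseteq\calF_j$. In both cases Lemma~\ref{lem:super} applies.
\end{proof}

\subsection{Splitting the Copies}

Fix $\beta$ as in Lemma~\ref{lem:structure}, and put
\[
\tau=\min\{\beta/r,\lambda/12\},\qquad\theta=m^{-\tau},\qquad\ell=\lceil\theta^{-3}\rceil.
\]
An \dft{$i$-line} is a set of tuples obtained by fixing all coordinates except the $i$th. The \dft{density} of a set on the line is the probability that a fresh sample of atom $i$ gives a tuple in the set. A set is \dft{thin in direction $i$} if its density on every $i$-line is at most $3\theta$.

\begin{lem}\label{lem:split}
Using $O(\ell)$ queries, we can specify a partition of $A$ into sets $P_L$, $L\subseteq[r]$, such that the part containing a given $\omega\in A$ can be found with $O(\ell^2)$ queries. With probability $1-o(1)$, each $P_L$ is thin in every direction $i\in L$, and $P_L=\varnothing$ whenever $|L|\le1$.
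\end{lem}
\begin{proof}
For each atom $i$, draw a list $W_i$ of $\ell$ independent samples. Start with the single part $A$, and for $i=1,\dots,r$ split each current part $P$ in two, as follows. A tuple $\omega\in P$ is \emph{light at step $i$} if replacing $\omega_i$ by an entry of $W_i$ gives a tuple of $P$ for at most $2\theta\ell$ of the entries. Otherwise it is \emph{heavy}. Let $P_L$ consist of the tuples that are light exactly at the steps in $L$.

By induction on the steps, the part of $\omega$ is determined by the restriction of $A$ to $\prod_i(W_i\cup\{\omega_i\})$. This product involves $O(\ell)$ vertices of $G$, so $O(\ell^2)$ degree and pair queries determine it.

The parts present at the start of step $i$ are independent of $W_i$, and there are at most $(2m+1)^r$ lines. By Hoeffding's inequality and a union bound, with probability $1-m^{O(1)}e^{-2/\theta}=1-o(1)$, every empirical density used in the process is within $\theta$ of the true density. Assume this. At step $i$, the line through a light tuple of $P$ has $P$-density at most $3\theta$, and the line through a heavy tuple has $P$-density at least $\theta$. The first fact shows that $P_L$ is thin in each direction of $L$.

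Suppose that $L\subseteq\{j\}$ and $P_L\ne\varnothing$. Let $A=P^0\supseteq P^1\supseteq\dots\supseteq P^r=P_L$ be the successive parts containing $P_L$, and let $D_i=\{1,\dots,i\}\setminus\{j\}$. We claim that resampling the coordinates $D_i$ of any tuple in $P^i$ gives a tuple in $A$ with probability at least $\theta^{|D_i|}$. This is clear for $i=0$, and for $i=j$ it follows from $P^j\subseteq P^{j-1}$ and the claim for $j-1$. For any other $i$ the tuple is heavy at step $i$. Resampling coordinate $i$ therefore lands in $P^{i-1}$ with probability at least $\theta$, and induction proves the claim.

Taking $i=r$ gives $\Pr[A\mid\omega_j=y]\ge\theta^{r-1}>m^{-\beta}$ for some $y$. This contradicts Lemma~\ref{lem:structure}(a).
\end{proof}

\subsection{Estimating Each Part}

We now complete the proof of Proposition~\ref{prop:local}. The idea is that a set which is thin in two directions can be sampled on a grid with little increase in variance, and most of the grid can be ruled out by examining its two sides.

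For each $L$ with $|L|\ge2$, choose distinct $i,j\in L$ and write $P=P_L$. Put
\[
s=\lceil\theta^{-1/2}\rceil,\qquad q=\lceil\theta\,m^{\lambda+(2k+2)\eta}\rceil.
\]
In one \emph{trial}, we draw $s$ samples of atom $i$, $s$ samples of atom $j$, and one sample of every other atom. These form $s^2$ tuples. Let $Z$ be the fraction of them that lie in $P$. Our estimate of $|P|$ is the average of $Z/p$ over $q$ independent trials. It is unbiased, and we output the sum of the estimates over all $L$ with $|L|\ge2$.

\paragraph{Accuracy.} Condition on a partition satisfying the conclusion of Lemma~\ref{lem:split}. Consider two different positions in the $s\times s$ grid. The second uses a sample of atom $i$ or $j$ that the first does not use. Condition on all other samples. By thinness, the second tuple lies in $P$ with probability at most $3\theta$. Hence, by~\eqref{eq:mu},
\[
\E[Z^2]\le(s^{-2}+3\theta)\Pr[P]\le4\theta m^{\eta-\lambda}.
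\]
The variance of the estimate is therefore at most
\[
\frac{4\theta m^{\eta-\lambda}}{qp^2}=O\bigl(m^{2\rho-2\lambda-\eta}\bigr)=o(t^2).
\]
There are $O(1)$ parts, so Chebyshev's inequality gives total error $o(t)$ with probability $1-o(1)$.

\paragraph{Query complexity.} We evaluate $Z$ in three stages.
\begin{enumerate}
\item Draw the samples, query their degrees, and test all edges of $H$ except those between $i$ and $j$. None of these tests involves both a sample of $i$ and a sample of $j$, so a trial takes $O(s)$ queries. This identifies the tuples in $\calF_{ij}$, at total cost $O(qs)=O(m^{\lambda-\tau/2+(2k+2)\eta})$.
\item For the tuples in $\calF_{ij}$, test the edges between $i$ and $j$, if there are any, without ever repeating a query. This identifies the tuples in $A$. By Lemma~\ref{lem:structure}(b), either the cost is at most $m^{\lambda-\beta}$, or its expectation is $O(qs^2m^{-\beta})=O(m^{\lambda-\beta+(2k+2)\eta})$.
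\item For the tuples in $A$, find their parts using Lemma~\ref{lem:split}. The expected cost is $O(qs^2\Pr[A]\,\ell^2)=O(m^{\lambda/2+(2k+3)\eta})$.
\end{enumerate}
The constants $\beta$ and $\tau$ do not depend on $\eta$. For sufficiently small $\eta$, the total expected cost is thus $O(m^{\lambda-\eta})$. This proves Proposition~\ref{prop:local}, and with it Theorem~\ref{thm:main}. \qed

\section{Bounds for Particular Subgraphs}\label{sec:particular}

We write $H\to H'$ if there is a homomorphism from $H$ to $H'$. By Lemma~\ref{lem:profile}, when $H$ has no forced edge, its extremal profiles are exactly its optimal fractional independent sets.

\subsection{Counting Non-Bipartite Graphs}

\begin{cor}\label{cor:critical}
If $\rho=k/2$ and $H\not\to H-e$ for some edge $e$, then $\kappa(H)=1$.
\end{cor}
\begin{proof}
The profile $x\equiv1/2$ is extremal, and the site $e$ has capacity $1$. Since $H-e$ has an edge, $T_e\to H-e$. Hence there is no fold.
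\end{proof}

The condition $H\not\to H-e$ holds, for example, whenever deleting $e$ lowers the chromatic number.

\begin{cor}
Let $H$ be regular and non-bipartite, or Hamiltonian of odd order. Then
\[
\kappa(H)=\begin{cases}
1&\text{if $H\not\to H-e$ for some edge $e$,}\\
1/2&\text{otherwise, if $H\not\to H-v$ for some vertex $v$,}\\
0&\text{in all other cases.}
\end{cases}
\]
\end{cor}
\begin{proof}
Put weight $1/d$ on every edge if $H$ is $d$-regular, or weight $1/2$ on a Hamiltonian cycle. This is an optimal cover with no edge of weight $1$, and its support is connected, spanning and non-bipartite. By complementary slackness, $x\equiv1/2$ is the only extremal profile. Vertices have capacity $1/2$ and edges have capacity $1$. As $H$ has no leaves, the folds are the homomorphisms to $H-v$ or $H-e$, and each satisfies $\Phi(x\circ\varphi)=\rho$.
\end{proof}

The octahedron is $3$-colorable and retains a triangle after any single deletion, so it has $\kappa=0$. The wheel with four spokes is $3$-colorable, retains a triangle after any edge deletion, and becomes bipartite when its hub is deleted. It has $\kappa=1/2$. So for this wheel the exponent of $m^{5/2}/t$ is optimal when $t\ge m^2$, and not when $t=m^{2-\gamma}$ with $0<\gamma\le1/2$.

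\subsection{Counting Bipartite Graphs}

\begin{cor}
If $H$ is bipartite and $d$-regular with $d\ge2$, and no two vertices have the same neighborhood, then $\kappa(H)=1$. If $H=K_{a,b}$ with $2\le a\le b$, then $\kappa(H)=0$.
\end{cor}
\begin{proof}
For the first claim, let $V_0,V_1$ be the sides of $H$ and let $x$ be the indicator of $V_1$. This profile is extremal. Take any $v\in V_1$ as the site. A fold $\varphi$ would map one side injectively into $V_0$, and the other side, say $Y$, into $V_1\setminus\{v\}$. By regularity, it would map the neighborhood of each $y\in Y$ onto the neighborhood of $\varphi(y)$. Neighborhoods are distinct, so $\varphi$ would be injective on $Y$. This is impossible, since $|Y|=|V_1|$.

For $K_{a,b}$, the constant weighting $1/a$ is an optimal cover. So no edge is forced, and by complementary slackness every extremal profile is constant on each side. A site of positive capacity contains a vertex $v$ of positive weight. Map $v$ to another vertex on its side, and fix all other vertices. This is a fold with $x\circ\varphi=x$, so the loss is $0$.
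\end{proof}

The first claim covers even cycles of length at least six and hypercubes of dimension at least three. With Corollary~\ref{cor:critical}, it shows that $C_4$ is the only cycle for which the bound of~\cite{AKK} is not optimal.

\begin{cor}
Let $H$ be a tree that is not a star. If every internal vertex is adjacent to at least two leaves, then $\kappa(H)=0$. Otherwise $\kappa(H)=1$.
\end{cor}
\begin{proof}
Suppose that every internal vertex $u$ is adjacent to $d_u\ge2$ leaves. Then $\rho=\sum_ud_u$, and the forest of leaf edges gives $\Phi(x)\le\rho-\sum_u(d_u-1)x_u$. An extremal profile therefore vanishes on internal vertices. It has no sparse edge, so it equals $1$ on the leaves. The sites of positive capacity are the leaves and their edges. For such a site, map the leaf to the pendant vertex at its neighbor and fix all other vertices. This fold satisfies $x\circ\varphi=x$.

Otherwise, some maximum independent set $I$ contains an internal vertex $v$. Indeed, if not, the set of leaves is a maximum independent set, and an internal vertex adjacent to at most one leaf can be added to it or exchanged into it. As $H$ is bipartite, $\rho=|I|$, so the indicator of $I$ is extremal. Take the site $v$, which has capacity $1$. The set $C=V(H)\setminus I$ is a minimum vertex cover of $H$, and it also covers the edges of $T_v$. The template has at least two components, each meeting $C$. A fold would map $H$ into one component, and the preimage of $C$ would be a vertex cover of $H$ with fewer than $|C|$ vertices. So there is no fold.
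\end{proof}

\begin{rem}
Our lower bounds also hold without random edge queries, for any number $n\ge2m$ of vertices, by adding isolated vertices. The term $n/t^{1/k}$ in the algorithm of~\cite{ELRR} is necessary by~\cite[Theorem 4.1]{ER}. For Hamiltonian $H$ and $n\ge2m$, Theorem~\ref{thm:main}(a) shows that the term $m^{k/2}/t$ is necessary too, whenever it is at most $m^{\kappa(H)}$.
\end{rem}

\section{Discussion}

We have shown that embeddings of disjointness detect every connected non-star $H$ for which the exponent of $m^\rho/t$ is optimal somewhere. In the absence of forced edges, they detect the whole range in which it is optimal. Two problems remain.

\paragraph{Forced edges.} When $H$ has a forced edge and $0<\kappa(H)<1$, a fold of positive loss may map a cycle of $H$ onto a single sparse edge. The number of resulting copies then depends on the structure of a sparse bipartite graph and not only on its degrees, and Lemma~\ref{lem:super} does not apply.

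\begin{que}
For such $H$, what is the largest $\lambda$ with $Q_H(m,m^{\rho-\lambda})=m^{\lambda-o(1)}$?
\end{que}

\paragraph{The exponent beyond the threshold.} Theorem~\ref{thm:main}(b) gives a polynomial saving but not the best one.

\begin{que}
What is $Q_{C_4}(m,t)$? Can the optimal lower bound be proved by embedding disjointness, or is a different communication problem needed?
\end{que}

\end{document}
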